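# Edge Limits of Hermitian Schur Measures and the Discrete Painlevé II Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the edge scaling limits of Hermitian Schur measures, with no assumption on the couplings. Every limit is, in a unique way, an independent superposition of a Poisson process with monotone intensity and of determinantal processes whose kernels are squares of Hankel operators, possibly stopped at a deterministic level. Every such superposition occurs. When the number of couplings stays bounded, the limits are exactly the finite superpositions of generalized Airy processes, again possibly stopped. We deduce the continuous limits, in every edge regime, of the solution of the discrete Painlevé II hierarchy given by Toeplitz determinants.

## 1 Introduction

Given complex couplings $\theta=(\theta_1,\dots,\theta_N)$, set
$$v(z)=\sum_{j=1}^N\frac{\theta_j}{j}z^j,\qquad \bar v(z)=\sum_{j=1}^N\frac{\bar\theta_j}{j}z^j,\qquad p(\beta)=2\operatorname{Re}\sum_{j=1}^N\theta_je^{ij\beta}.$$
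We call $p$ the *dispersion*. The *Hermitian Schur measure* [5, 18] on integer partitions is
$$\mathbb P(\lambda)=Z^{-1}|s_\lambda[\theta]|^2,\qquad Z=\exp\Big(\sum_j|\theta_j|^2/j\Big),\tag{1.1}$$
where $s_\lambda[\theta]=\det(h_{\lambda_i-i+j})$ and $\sum_kh_kz^k=e^{v(z)}$. It describes the ground state of free fermions on a lattice with a linear potential and hopping of range $N$.

Let $D_n$ be the Toeplitz determinant of size $n+1$ with symbol $\varphi(z)=e^{-v(z)-\bar v(1/z)}$. Let $x_n$ be the constant term of the $n$-th monic orthogonal polynomial for the weight $\varphi$ on the unit circle. Then [5, 20]
$$r_n:=\mathbb P(\lambda_1\le n)=Z^{-1}D_{n-1},\qquad \frac{r_{n+1}r_{n-1}}{r_n^2}=1-|x_n|^2\quad(n\ge1).\tag{1.2}$$
For real couplings, Chouteau and Tarricone [10], building on [1], proved that $x_n$ solves the $N$-th equation of the discrete Painlevé II hierarchy. Their couplings are our $-\theta_j$.

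The interest of these measures lies in the behavior of the largest parts of $\lambda$. For $N=1$ it is described by the Airy process and the Tracy–Widom distribution [2, 7, 14, 21]. Betea, Bouttier and Walsh [4, 5] considered real couplings tending to infinity along a ray, with $p$ decreasing on $[0,\pi]$. They showed that a maximum of $p$ of order $2m$ produces the higher order Tracy–Widom distribution $F_{2m+1}$ of Le Doussal, Majumdar and Schehr [17]; see also [15]. Walsh [22] found that several maxima of the same order lead to powers of $F_{2m+1}$, and conjectured that the limiting point processes are then $\alpha$-determinantal.

Each of these works chooses a family of couplings and computes its limit. Here we determine all the limits that can occur.

**Definition 1.1.** An *edge limit* is a limit in distribution, in $[-\infty,\infty)^{\mathbb N}$, of the sequences $\big((\lambda_i-b_k)/a_k\big)_{i\ge1}$ as $k\to\infty$. Here $\lambda$ has law (1.1) with arbitrary couplings $\theta^{(k)}\in\mathbb C^{N_k}$, the $b_k$ are real, and $a_k\to\infty$.

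For a function $A$ on a half-line $(s,\infty)$, let $H_A\colon L^2(0,\infty)\to L^2(s,\infty)$ be the Hankel operator with kernel $A(x+t)$. Then $H_AH_A^*$ has kernel
$$K_A(x,y)=\int_0^\infty A(x+t)\overline{A(y+t)}\,dt .$$

**Definition 1.2.** An *edge datum* $\mathcal D=(c,(A_j),g)$ consists of

- a *floor* $c\in[-\infty,\infty)$;
- a finite or countable, possibly empty, family of nonzero *profiles* $A_j\in L^2_{\rm loc}(c,\infty)$;
- a nonincreasing right-continuous function $g\colon(c,\infty)\to[0,\infty)$.

We require, for every $s>c$, that $\|H_{A_j}\|\le1$ on $(s,\infty)$ for all $j$, and that
$$\int_s^\infty\Big(g(x)+\sum_jK_{A_j}(x,x)\Big)dx<\infty .$$
On $(c,\infty)$, superpose independently a Poisson process of intensity $g$ and determinantal processes with kernels $K_{A_j}$. We denote by $\xi^{\mathcal D}$ the decreasing list of the resulting points, completed by $c,c,\dots$ if there are finitely many.

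Our main result has the form of a Lévy–Khinchin theorem.

**Theorem 1.3.**

1. *The edge limits are exactly the laws of the sequences $\xi^{\mathcal D}$, where $\mathcal D$ is an edge datum.*
2. *The law of $\xi^{\mathcal D}$ determines $c$, $g$, and the laws of the determinantal components with their multiplicities.*
3. *The edge limits obtained with real couplings are exactly those having a datum whose profiles consist of conjugate pairs $A,\bar A$ and at most two further real profiles.*

**Corollary 1.4.** *A distribution function $F$ on $\mathbb R$ is a limit law of $(\lambda_1-b_k)/a_k$, with $a_k\to\infty$, if and only if $F$ is log-concave. The couplings can always be taken real.*

Thus the Gaussian, Gumbel and uniform laws all occur. So do the Tracy–Widom laws for every $\beta>0$, which are log-concave by [3].

A bounded number of couplings is far more restrictive. Call a real polynomial $P$ *admissible* if it has even degree at least $2$ and negative leading coefficient. Put
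$$\operatorname{Ai}_P(x)=\frac1{2\pi}\int_{\mathbb R-i}\exp\Big(i\int_0^tP(\tau)\,d\tau-ixt\Big)dt,\qquad F_P(s)=\det(1-K_{\operatorname{Ai}_P})_{L^2(s,\infty)}.$$
For $P=-t^{2m}$ these are the higher order Airy function and the distribution $F_{2m+1}$.

**Theorem 1.5.**

1. *If $N_k\le N$ for all $k$, every edge limit has a datum*
$$\big(c,(\operatorname{Ai}_{P_1},\dots,\operatorname{Ai}_{P_M}),0\big),\tag{1.3}$$
*where $M\ge0$, the $P_j$ are admissible, and $\sum_j\deg P_j\le2N$.*
2. *Conversely, for every $c\in[-\infty,\infty)$ and all admissible $P_1,\dots,P_M$, the datum (1.3) arises from a sequence with $N_k$ bounded.*

So generalized Airy processes are the only building blocks in finite range. Different orders can coexist on one scale; for instance $F_3F_5$ is a limit law. Along a ray, the limit can be written down with no hypothesis on the dispersion.

**Corollary 1.6.** *Let $\theta=\rho\gamma$ with $0\ne\gamma\in\mathbb C^N$ fixed and $\rho\to\infty$. Let $p_\gamma$ be the dispersion of $\gamma$, and $\beta^j$ the points where it attains its maximum $p_*$. Write $p_*-p_\gamma(\beta^j+\delta)\sim\kappa_j\delta^{2m_j}$ as $\delta\to0$, and put $m=\min_jm_j$.*

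*Then $\big((\lambda_i-\rho p_*)/\rho^{1/(2m+1)}\big)_i$ converges to the edge limit (1.3) with one polynomial $-\kappa_jt^{2m}$ for each $j$ such that $m_j=m$. The floor is $c=0$ if some $m_j>m$, and $c=-\infty$ otherwise.*

A superposition of $\ell$ independent copies of a determinantal process is $\alpha$-determinantal with $\alpha=-1/\ell$. Corollary 1.6 therefore proves Walsh's conjecture in the case of maxima with equal $m_j$ and $\kappa_j$. It also shows what replaces that description in general.

**Example 1.7.** For $\gamma=(-\frac18,\frac14,\frac18)$ we have $p_\gamma=\frac12-(1-\cos\beta)(1+\cos\beta)^2$. This has a quadratic maximum at $0$ and a quartic one at $\pi$. Hence $(\lambda_1-\rho/2)/(2\rho)^{1/3}$ converges to $\max(\chi,0)$, where $\chi$ has the GUE Tracy–Widom law. Three real couplings already produce a limit law with an atom.

**Remark 1.8.** Infinitely many couplings with $\sum|\theta_j|^2/j<\infty$ give the same edge limits, because such a measure is the limit in total variation of its truncations. We do not treat non-Hermitian Schur measures, and we do not determine the smallest $N$ in Theorem 1.5(2).

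**Continuous limit.** In [10] it is argued heuristically that, for the multicritical couplings of [4], the rescaled sequence $(-1)^nx_n$ approaches a solution of the Painlevé II hierarchy. We can describe $x_n$ in every edge regime. For admissible $P$ define
$$q_P(s)=\Big(\big(1-K_{\operatorname{Ai}_P}|_{(s,\infty)}\big)^{-1}\operatorname{Ai}_P\Big)(s).$$

**Theorem 1.9.** *In the setting of Theorem 1.5(1), take the $b_k$ to be integers. Along a subsequence, there are a datum (1.3) of the limit, angles $\beta^j_k$ and real constants $\gamma_j$ such that, with $n=\lceil a_ks\rceil$,*
$$a_k\,\overline{x_{b_k+n}}-\sum_{j=1}^Me^{i\gamma_j-in\beta_k^j}\,q_{P_j}(s)\longrightarrow0\qquad\text{in }L^2_{\rm loc}\big((c,\infty),ds\big).$$
*The angles satisfy $a_k\operatorname{dist}(\beta_k^i,\beta_k^j)\to\infty$ for $i\ne j$. The limit law $F=\prod_jF_{P_j}$ of the first part satisfies $(\log F)''=-\sum_j|q_{P_j}|^2$ on $(c,\infty)$.*

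Let $P$ be even, of degree $2m$. By [9, Theorem 1.1], after an affine change of variable, $-(\log F_P)''$ is the square of a real pole-free solution of the $m$-th equation of the Painlevé II hierarchy. So $q_P$ is that solution, up to sign and scaling. The limit discussed in [10] is the case $M=1$, $\beta^1=\pi$, $P_1=-t^{2N}$.

**Methodology and outline.** The correlation kernel of (1.1) is the square of a Hankel matrix, and bounding the first part bounds the Hilbert–Schmidt norm of this matrix. Compactness can then fail only through oscillation. In Section 2 we resolve the oscillations by a profile decomposition, a technique we borrow from concentration compactness [11]. Profiles at distant frequencies become independent. The remainder is small in operator norm and contributes only a Poisson process. Determinantal processes with Hankel-square kernels were studied for their own sake in [6, 8, 16].

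In Section 3 we realize every datum by means of Schur's interpolation theorem, and we prove uniqueness. In Section 4 we show that a bounded number of couplings forces Airy profiles and excludes the Poisson part. Theorem 1.9 is proved in Appendix A.

## 2 Edge limits: the Hankel operator approach and a profile decomposition

We usually omit the index $k$ from $a_k$, $b_k$ and related quantities. Constants $C$ do not depend on $k$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. We write $\mathbb T=\mathbb R/2\pi\mathbb Z$.

### 2.1 The correlation kernel

Define $J_n$ by $\sum_nJ_nz^n=e^{v(z)-\bar v(1/z)}$. By Okounkov's theorem [18], the set $\{\lambda_i-i+1\}$ is determinantal on $\mathbb Z$ with kernel $\sum_{l\ge0}J_{m+l}\overline{J_{n+l}}$.

Since $a\to\infty$, we may round $b$ to an integer and study $\xi^k_i=(\lambda_i-i+1-b)/a$. Put
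$$u_n=J_{b+n},\qquad u(\beta)=\sum_nu_ne^{in\beta},\qquad V=\frac{p-b}{a},\qquad f_k(x)=a\,u_{\lceil ax\rceil}.$$
Then
$$|u|=1,\qquad u'=iaVu.\tag{2.1}$$

For a sequence $\eta=(\eta_n)$, set $\hat\eta(\beta)=\sum\eta_ne^{in\beta}$ and $H_s[\eta]=(\eta_{n+l})_{n>as,\,l\ge0}$. This matrix is a compression of the multiplication by $\hat\eta$, so
$$\|H_s[\eta]\|\le\sup|\hat\eta|,\qquad\|H_s[\eta]\|_2^2=\sum_{n>as}(n-\lfloor as\rfloor)|\eta_n|^2.\tag{2.2}$$
In particular $H_s[u]$ is a contraction. The points $\xi_i^k>s$ have kernel $H_s[u]H_s[u]^*$.

The number $\mathcal N_k(s)$ of these points is a sum of independent Bernoulli variables [13], with mean $T_k(s)=\|H_s[u]\|_2^2$. Hence $\mathcal N_k(s)\to\infty$ in probability whenever $T_k(s)\to\infty$, and
$$1-e^{-T_k(s)}\le\mathbb P(\xi_1^k>s)\le T_k(s).$$
With $\tau_k(s)=\int_s^\infty(x-s)|f_k|^2dx$, comparing sums with integrals gives $\tau_k(s)\le T_k(s)\le\tau_k(s-2/a)$. Therefore $\xi^k_1$ is bounded above in probability if and only if
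$$\lim_{s\to\infty}\limsup_{k\to\infty}\tau_k(s)=0.\tag{2.3}$$

A *test function above $c$* is a function $h=\sum_{i=1}^\ell h_i\mathbf 1_{(s_i,s_{i+1}]}$, with $c<s_1<\dots<s_{\ell+1}=\infty$ and $0\le h_i<1$. It acts on sequences as multiplication by $h(n/a)$. Taking all Hankel operators on $(s,\infty)$ for some $c<s\le s_1$, put
$$\sigma_m^k(h)=\operatorname{Tr}\big(H_s[u]^*hH_s[u]\big)^m,\qquad\sigma_m^{\mathcal D}(h)=\delta_{m,1}\int hg+\sum_j\operatorname{Tr}\big(H_{A_j}^*hH_{A_j}\big)^m .$$
The generating functional of a determinantal process with kernel $K$ is $\det(1-hK)$. So, for both $\xi^k$ and $\xi^{\mathcal D}$,
$$\log\mathbb E\prod_i\big(1-h(\xi_i)\big)=-\sum_{m\ge1}\frac{\sigma_m(h)}m,\qquad0\le\sigma_m(h)\le\|h\|_\infty^{m-1}\sigma_1(h).\tag{2.4}$$

**Lemma 2.1.** *Let $\mathcal D$ have floor $c$. Suppose that $T_k(s)\to\infty$ for $s<c$, and that $\sigma_m^k(h)\to\sigma_m^{\mathcal D}(h)$ for all $m$ and all test functions above $c$. Then $\xi^k\Rightarrow\xi^{\mathcal D}$. Likewise, $\xi^{\mathcal D_k}\Rightarrow\xi^{\mathcal D}$ if the floors of $\mathcal D_k$ decrease to $c$ and $\sigma_m^{\mathcal D_k}(h)\to\sigma_m^{\mathcal D}(h)$.*

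*Proof.* By (2.4) and dominated convergence, the numbers of points above levels $s>c$ converge jointly in law. Above a level $s<c$ the number tends to infinity. It remains to note that $\xi_i\le s$ exactly when fewer than $i$ points exceed $s$. ∎

### 2.2 Decoupling of distant frequencies

A *carrier* is a sequence $\beta=(\beta_k)$ in $\mathbb T$. Set $e_\beta(x)=\exp(i\beta_k\lceil ax\rceil)$. Two carriers are *orthogonal* if $a\operatorname{dist}(\beta_k,\beta_k')\to\infty$. Summing a geometric series shows that then
$$e_\beta\,\overline{e_{\beta'}}\to0\quad\text{weak-}*\text{ in }L^\infty(\mathbb R).\tag{2.5}$$
If they are not orthogonal, then along a subsequence $\beta_k=\beta_k'+t_k/a$ with $t_k\to t$. In that case $e_\beta\overline{e_{\beta'}}\to e^{itx}$ locally uniformly.

We embed $\ell^2$ isometrically in $L^2$ by step functions of mesh $1/a$. Then $H_s[\eta]$ becomes the integral operator with kernel $a\eta_{\lceil ax\rceil+\lfloor at\rfloor}$.

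**Lemma 2.2.** *Let $\beta^1,\dots,\beta^M$ be pairwise orthogonal carriers and $B_1,\dots,B_M\in C_c(\mathbb R)$. Put*
$$G=H_s\Big[a^{-1}\sum_jB_j(n/a)e^{-in\beta^j}\Big].$$
*For every bounded step function $h$ and every $m\ge1$,*
$$\operatorname{Tr}(G^*hG)^m\to\sum_j\operatorname{Tr}\big(H_{B_j}^*hH_{B_j}\big)^m.$$
*If all $\|H_{B_j}\|<1$, then $\limsup\|G\|<1$.*

*Proof.* Let $E_j$ be the multiplication by $e^{in\beta^j}$, on either index. Then $G=\sum_jE_j^*G_jE_j^*$, where $G_j=H_s[a^{-1}B_j(n/a)]$ converges to $H_{B_j}$ in Hilbert–Schmidt norm.

For $i\ne j$, the operators $E_ihE_j^*$ and $E_i^*E_j$ tend weakly to zero by (2.5). Approximating $H_{B_i}$ and $H_{B_j}$ by finite rank operators, we get
$$\|G_i^*E_ihE_j^*G_j\|_1+\|G_iE_i^*E_jG_j^*\|_1\to0 .$$
Expand the trace. Only the terms in which all indices agree survive, and in these the $E_j$ cancel. The last assertion follows from $\|G\|^{2m}\le\operatorname{Tr}(G^*G)^m$ with $m$ large. ∎

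### 2.3 The profile decomposition

**Proposition 2.3.** *Assume (2.3). There are a subsequence, an edge datum $\mathcal D=(c,(A_j),g)$ and pairwise orthogonal carriers $\beta^j$ with the following properties.*

- **(a)** *$T_k(s)$ is bounded for $s>c$ and tends to infinity for $s<c$.*
- **(b)** *For $s>c$, $e_{\beta^j}f_k\to A_j$ weakly in $L^2(s,\infty)$. Along any further subsequence, $e_\beta f_k\to0$ weakly for each carrier $\beta$ orthogonal to all the $\beta^j$.*
- **(c)** *$|f_k|^2dx\to\sum_j|A_j|^2dx+\nu$ vaguely on $(c,\infty)$, where $\nu\ge0$ and $g(x)=\nu((x,\infty))$.*
- **(d)** *$\xi^k\Rightarrow\xi^{\mathcal D}$.*

*For real couplings, the profiles can be taken as in Theorem 1.3(3).*

*Proof.* **Step 1: the floor.** Pass to a subsequence along which $\tau_k(s)$ converges in $[0,\infty]$ for all rational $s$. Let $c$ be the infimum of those $s$ with a finite limit. Then $c<\infty$ by (2.3), and (a) holds.

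For $s>c$, the functions $f_k$ are bounded in $L^2((s,\infty),(1+|x|)dx)$. Their tails are small in the sense that
$$\lim_{L\to\infty}\limsup_k\int_L^\infty x|f_k|^2dx=0,\tag{2.6}$$
since the integral is at most $2\tau_k(L/2)$. Passing to a subsequence, $|f_k|^2dx\to\mu$ vaguely on $(c,\infty)$. Choose a continuous function $\omega>0$ with $\int\omega\,d\mu\le1$, and put $\|A\|_\omega^2=\int\omega|A|^2$.

**Step 2: the profiles.** Suppose that $e_{\beta^j}f_k\to A_j$ weakly for pairwise orthogonal carriers $\beta^1,\dots,\beta^M$. Take $0\le\chi\in C_c(c,\infty)$ and expand $\int\chi|f_k-\sum_j\overline{e_{\beta^j}}A_j|^2\ge0$. By (2.5) we obtain
$$\sum_{j\le M}|A_j|^2dx\le\mu.\tag{2.7}$$

We choose the carriers inductively. Given $\beta^1,\dots,\beta^M$, let $\delta_M$ be the supremum of $\|A\|_\omega$ over all subsequential weak limits $A$ of $e_\beta f_k$, with $\beta$ orthogonal to $\beta^1,\dots,\beta^M$. If $\delta_M=0$, stop. Otherwise pass to a subsequence and choose $\beta^{M+1}$ with $\|A_{M+1}\|_\omega\ge\delta_M/2$.

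By (2.7), $\sum\|A_j\|_\omega^2\le1$, so $\delta_M\to0$. A diagonal subsequence satisfies (b), and (2.7) gives (c).

The integrability required in Definition 1.2 follows from $\int_s^\infty\mu((x,\infty))dx<\infty$. Testing against continuous compactly supported functions shows that the contractions $E_jH_s[u]E_j=H_s[e^{in\beta^j}u_n]$ converge weakly to $H_{A_j}$. Hence $\|H_{A_j}\|\le1$, and $\mathcal D$ is an edge datum.

For real couplings $f_k$ is real, and we keep the family of carriers symmetric. If a new carrier $\beta$ is orthogonal to $-\beta$, we also add $-\beta$, whose profile is $\bar A$. Otherwise, along a subsequence, $\beta$ is within $O(1/a)$ of $0$ or of $\pi$. We then replace it by that point. This multiplies the profile by some $e^{itx}$ and makes it real. Each of $0$ and $\pi$ is used at most once.

**Step 3: the remainder is small in operator norm.** Fix $s>c$ and $\varepsilon>0$. We make three choices.

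- By (2.6), choose $L$ with $\limsup\|H_s[u_n\mathbf 1_{n>aL}]\|_2\le\varepsilon$ and $\int_L^\infty(x-s)\,d\mu\le\varepsilon^2$.
- Choose $M$ such that $\sum_{j>M}\|H_{A_j}\|_2^2\le\varepsilon^2$, and such that $\|A\|_\omega\le\delta_M$ implies $\int_s^L|A|\le\varepsilon$.
- For $j\le M$, choose $B_j\in C_c(s,L)$ with $\int_s^L|A_j-B_j|\le\varepsilon$ and $\sum_{j\le M}\int_s^L(x-s)|A_j-B_j|^2\le\varepsilon^2$.

Set $B_j=0$ for $j>M$. Then
$$\Big\|\bigoplus_jH_{A_j}-\bigoplus_jH_{B_j}\Big\|_2\le2\varepsilon.\tag{2.8}$$
Let $G$ be as in Lemma 2.2. We claim that
$$\limsup_k\|H_s[u]-G\|\le2\varepsilon.\tag{2.9}$$
By (2.2), it suffices to show that $\limsup|\hat\eta(\beta_k)|\le\varepsilon$ for every carrier $\beta$, where
$$\eta_n=u_n\mathbf 1_{as<n\le aL}-a^{-1}\sum_{j\le M}B_j(n/a)e^{-in\beta^j}.$$
We have
$$\hat\eta(\beta_k)=\int_s^Le_\beta f_k-\sum_{j\le M}\int e_\beta\overline{e_{\beta^j}}B_j+o(1).$$
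Any subsequence has a further subsequence on which one of two cases holds.

- The carrier $\beta$ is orthogonal to $\beta^1,\dots,\beta^M$. Then $\hat\eta(\beta_k)\to\int_s^LA$ for some $A$ with $\|A\|_\omega\le\delta_M$.
- We have $\beta=\beta^j+t_k/a$ with $t_k\to t$, for exactly one $j\le M$. Then $\hat\eta(\beta_k)\to\int_s^Le^{itx}(A_j-B_j)\,dx$.

Both limits have modulus at most $\varepsilon$, which proves (2.9).

**Step 4: the traces.** Let $h$ be a test function above $s$. If $\|X\|_2,\|Y\|_2\le C$ and $m\ge2$, telescoping gives
$$\big|\operatorname{Tr}(X^*hX)^m-\operatorname{Tr}(Y^*hY)^m\big|\le2mC^{2m-1}\|X-Y\|.$$
Indeed, each term contains at least two Hilbert–Schmidt factors besides $X-Y$ or its adjoint.

By Lemma 2.2 and (2.8), $\limsup\|G\|_2$ is bounded independently of $\varepsilon\le1$. Apply the inequality to the pairs in (2.8) and (2.9), use Lemma 2.2, and let $\varepsilon\to0$. This gives $\sigma_m^k(h)\to\sigma_m^{\mathcal D}(h)$ for $m\ge2$.

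The first trace also sees the remainder. By (2.6) and (c),
$$\sigma_1^k(h)=\frac1a\sum_nh(n/a)\int_{(n-1)/a}^\infty|f_k|^2\longrightarrow\int h(x)\,\mu((x,\infty))\,dx=\sigma_1^{\mathcal D}(h).$$
Lemma 2.1 now gives (d). ∎

Every sequence that has an edge limit satisfies (2.3). So Proposition 2.3 proves the necessity in parts (1) and (3) of Theorem 1.3.

## 3 From edge data to Schur measures

### 3.1 Realization of a datum

We use Schur's theorem [19] in the following form. If the triangular Toeplitz matrix with first column $(c_0,\dots,c_d)$ has norm less than $1$, then some finite Blaschke product has Taylor series $c_0+\dots+c_dz^d+O(z^{d+1})$. It can be taken with real coefficients when the $c_i$ are real.

**Lemma 3.1.** *Let $c\in\mathbb R$, and let $B_1,\dots,B_M\in C_c(\mathbb R)$ satisfy $\|H_{B_j}\|<1$ on $(c,\infty)$. Then the datum $(c,(B_j),0)$ gives an edge limit. The couplings can be taken real if the $B_j$ are as in Theorem 1.3(3).*

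*Proof.* Take $a=k$, distinct fixed angles $\beta^j$, and $n_0=\lfloor ac\rfloor$. Define
$$\eta_{n_0}=a^{-1/4},\qquad\eta_n=a^{-1}\sum_jB_j(n/a)e^{-in\beta^j}\quad(n>n_0).$$
Choose $n_1>n_0$ with $\eta_n=0$ for $n>n_1$.

The Hankel matrix $(\eta_{n_0+i+l})_{i,l\ge0}$ consists of $H_c[\eta]$ and one more row, whose norm tends to zero. By Lemma 2.2 its norm is less than $1$ for large $k$. Reversing its first $n_1-n_0+1$ rows gives the triangular Toeplitz matrix of $(\eta_{n_1},\eta_{n_1-1},\dots,\eta_{n_0})$.

Let $\mathcal B$ be a finite Blaschke product with these first Taylor coefficients. The function $U(\beta)=e^{in_1\beta}\mathcal B(e^{-i\beta})$ is smooth and unimodular. Its Fourier coefficients satisfy $U_n=\eta_n$ for all $n\ge n_0$.

Write $U=e^{i\gamma}e^{-ib\beta}e^{i\Phi}$, with $b\in\mathbb Z$ and with $\Phi$ real, smooth, periodic and of mean zero. A Fourier partial sum of $\Phi$ has the form $2\operatorname{Im}v(e^{i\beta})$, and this defines the couplings. Taking enough terms, we get
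$$\sum_n(1+n^2)\,|e^{i\gamma}u_n-U_n|^2\le a^{-2}.$$

For $s>c$ it follows that $\|e^{i\gamma}H_s[u]-H_s[\eta]\|_2\to0$, so Lemma 2.2 gives the limits of all the $\sigma_m^k(h)$. For $s<c$ we have $T_k(s)\ge(n_0-\lfloor as\rfloor)|u_{n_0}|^2\to\infty$. Lemma 2.1 concludes the proof.

In the real case, place conjugate profiles at opposite angles, and the unpaired real profiles at $0$ and $\pi$. Then $\eta$ is real, $\Phi$ is odd, and the couplings are real. ∎

*Proof of Theorem 1.3(1) and (3).* The set of edge limits is closed under weak convergence, by a diagonal argument. The same holds for those obtained with real couplings. By Lemma 2.1 it therefore suffices to approximate a given $\mathcal D$ by data as in Lemma 3.1.

Fix $c'>c$ and $\varepsilon>0$. Keep finitely many profiles, multiply them by a constant slightly less than $1$, and approximate them in $L^2((c',\infty),(x-c')dx)$. This gives $B_j\in C_c(\mathbb R)$, almost all zero, such that on $(c',\infty)$
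$$\|H_{B_j}\|<1,\qquad\sum_j\|H_{A_j}-H_{B_j}\|_2^2\le\varepsilon.$$

Since $g$ is bounded, nonincreasing and integrable on $(c',\infty)$, there is a real $B\in C_c(\mathbb R)$ with
$$\int_{c'}^\infty\Big|g(x)-\int_x^\infty B^2\Big|\,dx\le\varepsilon.$$
Add $2\ell$ copies of the profile $B/\sqrt{2\ell}$, with $\ell$ large. They contribute $(2\ell)^{1-m}\operatorname{Tr}(H_B^*hH_B)^m$ to $\sigma_m(h)$. For $m=1$ this is within $\varepsilon$ of $\int hg$, and for $m\ge2$ it tends to zero as $\ell\to\infty$.

Letting $c'\downarrow c$ and $\varepsilon\to0$, with $\ell\to\infty$ fast enough, gives the required approximation. All the choices can be made to respect conjugate pairs and real profiles. ∎

*Proof of Corollary 1.4.* By (1.2), the sequence $\log r_n$ is concave. So every limit law of $\lambda_1$ has a log-concave distribution function.

Conversely, let $F$ be log-concave. Put $c=\inf\{F>0\}$, and let $g$ be the right derivative of $\log F$ on $(c,\infty)$. Then $(c,\emptyset,g)$ is an edge datum, and its first point has distribution function $F$. Apply Theorem 1.3(3). ∎

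### 3.2 Uniqueness of the decomposition

*Proof of Theorem 1.3(2).* The floor is the almost sure limit of $\xi_i^{\mathcal D}$ as $i\to\infty$. Write $K_j=K_{A_j}$. These kernels are continuous, the functions $K_j(x,x)$ are nonincreasing, and $\sum_jK_j(x,x)<\infty$.

For a finite set $X\subset(c,\infty)$ and $t\in\mathbb C^X$, define
$$\Delta_j^X(t)=\det\big(\delta_{xy}-t_xK_j(x,y)\big)_{x,y\in X},\qquad\Psi_X(t)=e^{-\sum_xt_xg(x)}\prod_j\Delta_j^X(t).$$
The function $\Psi_X$ is entire.

Take $h=\varepsilon^{-1}\sum_xt_x\mathbf 1_{(x,x+\varepsilon]}$ in (2.4), with small $t_x\ge0$. The law of $\xi^{\mathcal D}$ determines each homogeneous polynomial $\sigma_m(h)$ in $t$. As $\varepsilon\to0$, the polynomials $-\sigma_m(h)/m$ converge to the Taylor terms of $\log\Psi_X$. Thus the law determines $\Psi_X$.

The zero divisor of $\Psi_X$ determines the irreducible factors of the polynomials $\Delta_j^X$ with their total multiplicities. We normalize these factors to equal $1$ at $t=0$. Dividing $\Psi_{\{x\}}$ by them determines $g(x)$.

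We now identify the factors. On $\{x\in X:K_j(x,x)>0\}$, join $x$ and $y$ when $K_j(x,y)\neq0$. Then $\Delta_j^X$ is the product of the determinants attached to the connected components of this graph.

Each of these determinants is irreducible. Indeed, it has degree one in each of its variables, so a factorization would split the variables into two groups. Comparing the coefficients of $t_xt_y$ would then give $|K_j(x,y)|^2=0$ for all $x$, $y$ in different groups, contradicting connectedness.

Suppose that two data give the same law. Fix $x_0>c$ and $\kappa>0$. In each datum, only finitely many components satisfy $K_j(x_0,x_0)=\kappa$; call them *selected*.

Let $Y\subset(c,\infty)$ be finite. Choose a finite $X\supset Y\cup\{x_0\}$ such that, for each selected component of either datum, all $y\in Y$ with $K_j(y,y)>0$ are connected to $x_0$. This is possible because $\{x:K_j(x,x)>0\}$ is an interval and $K_j$ is continuous.

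Consider the irreducible factors of $\Psi_X$ in which $t_{x_0}$ has coefficient $-\kappa$. There is exactly one for each selected component. Setting $t_x=0$ outside $Y$ turns it into $\Delta_j^Y$. So the two data have the same multiset of polynomials $\Delta_j^Y$ over their selected components.

The coefficients of $\Delta_j^Y$ are, up to sign, the correlation functions of the $j$-th component on $Y$. Take $Y$ large enough to distinguish the finitely many distinct laws involved. It follows that the selected components of the two data have the same laws, with the same multiplicities. Every component is selected for some $(x_0,\kappa)$, which completes the proof. ∎

## 4 From finitely many couplings to higher order Airy processes

In this section $V$ is a real trigonometric polynomial of degree at most $N$, and constants may depend on $N$. In particular, $V$ has at most $2N$ arcs of monotonicity.

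Let $P$ be admissible and $Q(t)=\int_0^tP$. The function $e^{iQ}$ is bounded in the strip $-1\le\operatorname{Im}t\le0$ and decays faster than exponentially on its lower edge. So $\operatorname{Ai}_P$ is entire and is $O(e^{-\operatorname{Re}x})$ in horizontal strips. Moreover, it equals the distribution $\frac1{2\pi}\int_{\mathbb R}e^{iQ(t)-ixt}dt$.

### 4.1 The size of the Fermi sea

The first lemma shows that a long arc on which $V$ is large produces many points.

**Lemma 4.1.** *If $s<s_1$ and $V\ge s_1$ on an arc $I$, then $a|I|(s_1-s)\le C(1+T_k(s))$.*

*Proof.* Choose a smooth $\psi$ supported in $I$, with $0\le\psi\le1$, equal to $1$ on half of $I$, and with $|\psi'|\le C/|I|$. Its Fourier coefficients satisfy
$$\sum|n||\psi_n|^2\le C\|\psi\|_{L^2}\|\psi'\|_{L^2}\le C.$$
Let $n_0=\lfloor as\rfloor$ and $w=\psi u$. By (2.1),
$$\sum_n(n-n_0)|w_n|^2=\frac1{2\pi}\int\psi^2(aV-n_0)\,d\beta\ge\frac{a|I|(s_1-s)}{4\pi}.$$
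Write $\Pi$ for Fourier projections. The left side is at most $\|\Pi_{>n_0}\psi u\Pi_{\le0}\|_2^2$. Inserting $\Pi_{>n_0}+\Pi_{\le n_0}$ between $\psi$ and $u$ gives
$$\|\Pi_{>n_0}\psi u\Pi_{\le0}\|_2\le\|\Pi_{>n_0}u\Pi_{\le0}\|_2+\|\Pi_{>n_0}\psi\Pi_{\le n_0}\|_2\le T_k(s)^{1/2}+C.\qquad∎$$

The set $\{V>s_1\}$ consists of at most $N$ arcs. So, along the subsequence of Proposition 2.3,
$$a\,|\{V>s_1\}|\le C(s_1)\qquad\text{for every }s_1>c.\tag{4.1}$$

We shall also use an integration by parts. Let $S=\{V>s_1\}$ and $y=n/a>s_1$. By (2.1), $(ue^{-in\beta})'=ia(V-y)ue^{-in\beta}$. Therefore
$$2\pi a\,u_n=a\int_Sue^{-in\beta}d\beta+\sum_{\beta}\pm\frac{u(\beta)e^{-in\beta}}{i(s_1-y)}+\int_{\mathbb T\setminus S}\frac{ue^{-in\beta}\,V'}{i(V-y)^2}\,d\beta,\tag{4.2}$$
where the sum runs over the endpoints of the arcs of $S$.

### 4.2 The profiles and the absence of a Poisson part

We work along the subsequence given by Proposition 2.3.

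**Lemma 4.2.** *Let $\beta$ be a carrier. Along a further subsequence, one of the following holds.*

- *$V(\beta+t/a)\to P(t)$ locally uniformly in $t\in\mathbb C$, with $P$ admissible, and $e_\beta f_k\to e^{i\gamma}\operatorname{Ai}_P$ weakly for some real $\gamma$.*
- *$V(\beta+t/a)$ tends to a constant or is unbounded on $[-1,1]$, and $e_\beta f_k\to0$ weakly.*

*Proof.* The function $e^{iNt/a}V(\beta+t/a)$ is a polynomial of degree at most $2N$ in the variable $-ia(e^{it/a}-1)$, which tends to $t$. Put $\Lambda=\max\big(1,\sup_{|t|\le1}|V(\beta+t/a)|\big)$. By interpolation, along a subsequence $\Lambda^{-1}V(\beta+t/a)$ converges to a polynomial, locally uniformly in $\mathbb C$.

For $\chi\in C_c^\infty(c,\infty)$, put $\tilde\chi(t)=\int\chi(x)e^{-itx}dx$. Fourier inversion gives
$$\int\chi e_\beta f_k+o(1)=\sum_n\chi(n/a)u_ne^{in\beta}=\frac1{2\pi}\int_{\mathbb R}\tilde\chi(t)\,u(\beta+t/a)\,dt.\tag{4.3}$$

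Suppose that $\Lambda\to\infty$. Then the limiting polynomial is nonzero. Integrating by parts with (2.1) away from its zeros shows that $u(\beta+t/a)\to0$ weak-$*$. By (4.3), $e_\beta f_k\to0$ weakly.

Otherwise we may assume that $V(\beta+t/a)\to P(t)$ and $u(\beta)\to e^{i\gamma}$. Then $u(\beta+t/a)\to e^{i\gamma+iQ(t)}$, where $Q=\int_0^tP$. By (4.3), the weak limit of $e_\beta f_k$ is the restriction to $(c,\infty)$ of the Fourier transform of this function.

If $P$ is constant, the transform is a point mass. The weak limit lies in $L^2_{\rm loc}$, so it must vanish. If $P$ is not constant, (4.1) shows that $\{P>s_1\}$ has finite measure. Hence $P$ is admissible. ∎

Each profile is thus $A_j=e^{i\gamma_j}\operatorname{Ai}_{P_j}$. By Hurwitz's theorem, $V$ has at least $\deg P_j$ complex zeros within $O(1/a)$ of $\beta^j$. These neighborhoods are disjoint for large $k$, and $V$ has at most $2N$ zeros modulo $2\pi$. Therefore there are finitely many profiles, and
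$$\sum_j\deg P_j\le2N.\tag{4.4}$$

**Lemma 4.3.** *We have $f_k-\sum_j\overline{e_{\beta^j}}A_j\to0$ in $L^2_{\rm loc}(c,\infty)$. Consequently $g=0$.*

*Proof.* Put $\|\eta\|_*=\int_{\mathbb T}|\hat\eta|$. For a smooth $\psi$ supported in a fixed compact set, Poisson summation gives
$$\big\|\big(\psi(n/a)e^{-in\beta}\big)_n\big\|_*\le\int_{\mathbb R}|\tilde\psi|\le C\|\psi\|_{C^2},\tag{4.5}$$
uniformly in $\beta$.

Fix $\chi\in C_c^\infty(c,\infty)$ and $c<s_1<\min\operatorname{supp}\chi$. Multiply (4.2) by $\chi(y)$, and apply (4.5) to each of the three terms.

- The first term has $*$-norm at most $Ca|S|$, which is bounded by (4.1).
- The second is a sum of at most $2N$ terms of bounded norm.
- For $V\le s_1$, the function $y\mapsto\chi(y)/(V-y)^2$ has $C^2$ norm at most $C(1+|V|)^{-2}$. So the third term has norm at most $C\int|V'|(1+|V|)^{-2}d\beta\le4NC$.

Thus $\|(a\chi(n/a)u_n)_n\|_*\le C$. Now put
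$$\eta_n=\chi(n/a)\Big(u_n-a^{-1}\sum_jA_j(n/a)e^{-in\beta^j}\Big).$$
The $A_j$ are smooth and finite in number, so $\|a\eta\|_*\le C$ by (4.5).

On the other hand, $\sup|\hat\eta|\to0$. This follows from the two cases in Step 3 of Proposition 2.3. For a carrier orthogonal to all the $\beta^j$, every term of $\hat\eta$ tends to zero. For a carrier $\beta^j+t_k/a$, the two surviving terms have the same limit $\int\chi e^{itx}A_j$ and cancel.

Parseval's identity now gives
$$a\sum_n|\eta_n|^2\le\frac1{2\pi}\sup|\hat\eta|\;\|a\eta\|_*\to0.$$
This is the first assertion. By (2.5), it implies $\nu=0$ in Proposition 2.3(c). ∎

Constant phases do not change $K_A$. So Lemmas 4.2 and 4.3, together with (4.4), prove Theorem 1.5(1).

### 4.3 Construction of the dispersions

**Lemma 4.4.** *Fix distinct points $\beta^1,\dots,\beta^M\in\mathbb T$, and let $d(\beta)$ be the distance from $\beta$ to this set. Suppose that $V(\beta^j+t/a)\to P_j(t)$, where each $P_j$ is admissible or zero. Put $c=0$ if some $P_j$ is zero, and $c=-\infty$ otherwise. Suppose that, for some $R$, uniformly on $\{d\ge R/a\}$,*
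$$V\le o(1),\qquad|V'|\le C(1+|V|)/d,\qquad\text{and, if }c=-\infty,\quad V\le-ad/C.\tag{4.6}$$
*Then $\xi^k$ converges to the edge limit (1.3) with floor $c$ and with the nonzero $P_j$.*

*Proof.* The hypotheses are unaffected by rounding $b$. On $\{d\le R/a\}$, the convergence to the $P_j$ holds with derivatives, as in Lemma 4.2. Hence, on all of $\mathbb T$, we have $V\le C$ and $|V'|\le Ca(1+|V|)$. The hypotheses also give (4.1) for every $s_1>c$. By (4.2), $f_k$ is therefore uniformly bounded on $(s,\infty)$ for each $s>c$.

For large $y=n/a$ we can take $S$ empty in (4.2) and integrate by parts once more. This bounds $a|u_n|$ by the total variation of $V'/(a(y-V)^3)$. That function has a bounded number of arcs of monotonicity and is $O(y^{-2})$. So $|f_k(x)|\le Cx^{-2}$ for large $x$. It follows that (2.3) holds, and that $T_k(s)$ is bounded for $s>c$.

If $P_j=0$, then for each $s_1<0$ we have $V\ge s_1$ on arcs $I$ around $\beta^j$ with $a|I|\to\infty$. By Lemma 4.1, $T_k(s)\to\infty$ for $s<0$. In both cases, every subsequential datum has floor $c$. It has $g=0$ by Lemma 4.3.

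It remains to list the profiles. If a carrier satisfies $a\,d(\beta)\to\infty$, then by (4.6) any finite limit of $V(\beta+t/a)$ is constant. By Lemma 4.2, such a carrier has no profile.

So every profile comes from a carrier within $O(1/a)$ of some $\beta^j$ with $P_j\ne0$. It equals $e^{i\gamma+itx}\operatorname{Ai}_{P_j}(x)$, and the exponential factor does not change the determinantal process. Conversely, each such $j$ occurs by Proposition 2.3(b), since the entire function $\operatorname{Ai}_{P_j}$ does not vanish identically on $(c,\infty)$. All subsequential limits therefore coincide. ∎

*Proof of Corollary 1.6.* With $a=\rho^{1/(2m+1)}$ and $b=\rho p_*$, we have $V=a^{2m}(p_\gamma-p_*)\le0$ and $|V'|\le C|V|/d$. The limit at $\beta^j$ is $-\kappa_jt^{2m}$ if $m_j=m$, and zero if $m_j>m$. If all $m_j=m$, then $V\le-(ad)^{2m}/C$. Lemma 4.4 applies. ∎

*Proof of Theorem 1.5(2).* If $M=0$ and $c=-\infty$, take $\theta=0$ and $b=a^2$. If $c$ is finite, a translation reduces us to $c=0$, because $\operatorname{Ai}_{P-c}(x)=\operatorname{Ai}_P(x+c)$. In that case we append the zero polynomial to the list.

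Choose one point $\beta^j$ for each polynomial in the list, all distinct. Write $\deg P_j=2m_j$ for the nonzero ones, and fix an integer $m\ge1$ larger than all the $m_j$. Define
$$W_j=\cos^{2m_j}\!\Big(\frac{\beta-\beta^j}2\Big)\,P_j\Big(2a\tan\frac{\beta-\beta^j}2\Big),\qquad\chi_j=\prod_{i\ne j}\Bigg(\frac{\sin\frac{\beta-\beta^i}2}{\sin\frac{\beta^j-\beta^i}2}\Bigg)^{2m},$$
with $W_j=0$ if $P_j=0$, and set $V=\sum_j\chi_jW_j$. This is a real trigonometric polynomial whose degree is bounded independently of $a$. Choose $b$ so that $p=aV+b$ has mean zero. This defines the couplings.

At $\beta^j+t/a$ we have $\chi_jW_j\to P_j(t)$, while $\chi_iW_i=O(a^{2m_i-2m})\to0$ for $i\ne j$.

Now let $d\ge R/a$, with $R$ large, and let $\delta=\operatorname{dist}(\beta,\beta^j)$. For $P_j\ne0$,
$$W_j\le-(a\delta)^{2m_j}/C,\qquad|W_j'|\le C(a\delta)^{2m_j}/\delta,\qquad|\chi_j'|\le C\chi_j/d .$$
All the terms of $V$ are nonpositive there, so $V\le0$ and $|V'|\le C|V|/d$. If no $P_j$ is zero, then $V\le-ad/C$, because the $\chi_j$ have no common zero. Lemma 4.4 applies. ∎

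## Appendix A. The continuous limit

We prove Theorem 1.9. The first lemma is a form of the Geronimo–Case equations [12]; we include its proof to fix conventions.

**Lemma A.1.** *For $n\ge1$, let $H=(J_{n+1+i+l})_{i,l\ge0}$ and $\mathbf J=(J_{n+i})_{i\ge0}$. Then $\overline{x_n}=\big((1-HH^*)^{-1}\mathbf J\big)_0$.*

*Proof.* The inverse exists because $\det(1-HH^*)=r_n>0$. Let $\pi_n$ be the monic orthogonal polynomial and let $J(z)=\sum J_mz^m$.

By orthogonality, $\pi_n\varphi=R_-+R_+$, where $R_-$ contains only powers $\le-1$ and $R_+$ only powers $\ge n$. Put
$$e^{v(z)}R_+=\sum_{i\ge0}X_iz^{n+i}=:X(z),\qquad e^{\bar v(1/z)}R_-=\sum_{l\ge0}Y_lz^{-1-l}=:Y(z).$$
On the unit circle,
$$\pi_ne^{-\bar v(1/z)}=X+JY,\qquad\pi_ne^{-v(z)}=Y+\bar JX.$$
Compare the powers $\ge n$ in the first identity, and the powers $\le-1$ in the second. This gives $X+HY=e_0$ and $Y+H^*X=0$, where $e_0$ is the first basis vector. Hence $X=(1-HH^*)^{-1}e_0$. The constant term of the second identity is $x_n=\sum_i\overline{J_{n+i}}X_i$, which is the claim. ∎

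**Lemma A.2.** *For admissible $P$ and every real $s$, we have $\|H_{\operatorname{Ai}_P}\|<1$ on $(s,\infty)$.*

*Proof.* The map $\phi\mapsto\int_0^\infty\operatorname{Ai}_P(\cdot+t)\phi(t)\,dt$ is an isometry from $L^2(0,\infty)$ into $L^2(\mathbb R)$, since the Fourier transform of $\operatorname{Ai}_P$ is unimodular. Its range consists of entire functions. If the compact operator $H_{\operatorname{Ai}_P}$ had norm $1$, some nonzero function in this range would vanish on $(-\infty,s)$. This is impossible. ∎

*Proof of Theorem 1.9.* Use the subsequence and the profiles $A_j=e^{i\gamma_j}\operatorname{Ai}_{P_j}$ of Section 4.2. By Lemma 4.3 and (2.6),
$$f_k-\sum_j\overline{e_{\beta^j}}A_j\to0\quad\text{in }L^2\big((s,\infty),(1+|x|)dx\big),\qquad s>c.\tag{A.1}$$

Fix $s>c$ and put $n=\lceil as\rceil$. Then $b+n\ge1$ for large $k$. Otherwise $T_k(s')$ would be unbounded for $c<s'<s$, since a partition always has at least $\ell$ points $\lambda_i-i+1$ above $-\ell$.

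Let $H=(u_{n+1+i+l})_{i,l\ge0}$, $X=\sqrt a\,(u_{n+i})_{i\ge0}$ and $Y=\sqrt a\,(u_{n+1+l})_{l\ge0}$. Lemma A.1 and the identity $(1-HH^*)^{-1}=1+H(1-H^*H)^{-1}H^*$ give
$$a\big(\overline{x_{b+n}}-u_n\big)=\sum_{m\ge0}Y^{\mathsf T}(H^*H)^mH^*X.\tag{A.2}$$

Let $H_j$ have kernel $A_j(s+t+t')$ on $L^2(0,\infty)$, and let $\alpha_j=A_j(s+\cdot)$. By (A.1), up to errors that vanish in Hilbert–Schmidt or $L^2$ norm,
$$H=\sum_je^{-i(n+1)\beta^j}E_j^*H_jE_j^*,\qquad X=\sum_je^{-in\beta^j}E_j^*\alpha_j,\qquad Y=\sum_je^{-i(n+1)\beta^j}E_j^*\alpha_j.$$
As in Lemma 2.2, products involving different $j$ tend to zero. The same argument and Lemma A.2 give $\limsup\|H\|<1$. So we may pass to the limit term by term in (A.2), and its right side equals
$$\sum_je^{-in\beta^j}\int_0^\infty\alpha_j\,(1-H_j^*H_j)^{-1}H_j^*\alpha_j\,dt+o(1)=\sum_je^{i\gamma_j-in\beta^j}\big(q_{P_j}(s)-\operatorname{Ai}_{P_j}(s)\big)+o(1).$$

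The norms of $H$, $X$ and $Y$ do not increase with $s$. Hence (A.2) is bounded uniformly on each half-line $(s_0,\infty)$ with $s_0>c$. Dominated convergence and (A.1) now give the first assertion.

By (2.5), $a^2|x_{b+\lceil as\rceil}|^2$ converges as a distribution on $(c,\infty)$ to $\sum_j|q_{P_j}|^2$. Its local integrals are bounded, so $|x_{b+\lceil as\rceil}|^2=O(1/a)$ locally uniformly.

On the other hand, $\log r_{b+\lceil as\rceil}\to\log F(s)$ locally uniformly on $(c,\infty)$, because the functions are monotone and $F$ is continuous and positive there. By (1.2), the second difference of $\log r_n$ is $\log(1-|x_n|^2)$. Multiplying by $a^2$ and summing by parts against a test function gives $(\log F)''=-\sum_j|q_{P_j}|^2$. ∎
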